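\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\g}{g^o}
\newcommand{\nd}{\nabla}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hash}{\sharp}

\begin{document}

\title[Almost Einstein manifolds]{An elementary proof of Gover's classification for almost Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost Einstein structure determines an Einstein metric away from the zeros of a function. In Riemannian signature Gover classified the possible zero sets, and the geometry near them, using conformal tractor calculus. We give a short proof of the whole theorem from one application of the Ricci identity. In particular, the vanishing of the Bach tensor at an isolated zero follows from a skew symmetry of the derivative of the Cotton tensor, in all dimensions at once. We also prove Gover's two theorems on tractor curvature without the Fefferman-Graham ambient metric.
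\end{abstract}

\maketitle

\section{Introduction}

The condition that $s^{-2}g$ be an Einstein metric can be written as a linear equation for $s$, and this equation still makes sense where $s$ vanishes. Let $(M^d,g)$ be a smooth connected Riemannian manifold with $d\geq 3$. Its Schouten tensor $P$, with trace $J$, is defined by $\Ric=(d-2)P+Jg$, and we put $\Delta=-\nd^a\nd_a$. Following Gover \cite{GoPrague,Go}, $(M,g,s)$ is a {\em directed almost Einstein} (AE) structure if $s\in C^\infty(M)$ is not identically zero and
\begin{equation}\label{AE}
\nd_a\nd_b s+sP_{ab}+\rho g_{ab}=0
\end{equation}
for some function $\rho$. Taking the trace gives $\rho=\frac1d(\Delta s-Js)$. We write
$$
n_a=\nd_a s,\qquad S=-2s\rho-|n|^2,\qquad \Sigma=\{s=0\},\qquad M^\pm=\{\pm s>0\}.
$$
The set $\Sigma$ is the {\em scale singularity set}, and on its complement we have the metric $\g=s^{-2}g$. The structure is {\em almost scalar constant} if $S$ is constant.

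Two kinds of infinity occur for $\g$. A compact manifold with boundary is {\em Poincar\'e-Einstein} if its interior carries a metric $\g=s^{-2}g$ with $\Ric^{\g}=-(d-1)\g$, where $g$ is a metric smooth up to the boundary and $s$ is a defining function for the boundary. We call $\g$ {\em asymptotically locally Euclidean} (ALE) near $p\in\Sigma$ if a punctured neighbourhood of $p$ has coordinates $y$, ranging over the exterior of a ball and tending to infinity at $p$, in which
\begin{equation}\label{ALE}
\big|\partial_y^\alpha(\g_{ij}-\delta_{ij})\big|\leq c_\alpha|y|^{-2-|\alpha|}\quad\text{for all multi-indices }\alpha .
\end{equation}
This is a strong form of the condition; it implies the decay of curvature by which the ALE property is established in \cite{Go}. (If $M$ has a boundary, local descriptions at boundary points are understood by restriction from a smooth extension of $g$ and $s$. Equation \eqref{AE} is only used on $M$.)

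Our main aim is a simple proof of the following result, which is Theorem 1.2 of \cite{Go}.

\begin{theorem}[Gover]\label{main}
Let $(M,g,s)$ be a directed AE structure. Then $M\setminus\Sigma$ is open and dense, $S$ is constant, and $\g$ is Einstein with scalar curvature $d(d-1)S$. Moreover:
\begin{itemize}
\item If $S>0$ then $\Sigma$ is empty.
\item If $S=0$ then each $p\in\Sigma$ is an isolated zero and a critical point of $s$. The metric $\g$ is ALE near $p$, and the Weyl, Cotton and Bach tensors of $g$ vanish at $p$.
\item If $S<0$ then $\Sigma$, if not empty, is a totally umbilic hypersurface. If $M$ is closed and $S=-1$, then each of $M\setminus M^-$ and $M\setminus M^+$ is a finite union of connected Poincar\'e-Einstein manifolds (with empty boundary when $\Sigma=\emptyset$).
\end{itemize}
\end{theorem}

The proof in \cite{Go} regards $(s,n,\rho)$ as a parallel section of the tractor bundle of \cite{BEG}. Umbilicity is obtained by identifying this section with the normal tractor of $\Sigma$. The curvature statements come from the tractor curvature $\Omega$ and, for the Bach tensor, from a further tractor $W$ built from $\Omega$ with the second order tractor-$D$ operator. The shape of $\Sigma$ was later recovered, in every signature, from the theory of holonomy reductions of Cartan geometries \cite{CGH}; see also \cite{CG}.

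The proof here occupies Sections \ref{ricci} and \ref{class}, and uses only the Levi-Civita connection. Several of its ingredients are known. The identities \eqref{two} and \eqref{nA} are in \cite{Go}, and \eqref{two} is familiar from \cite{BEG} and from Friedrich's conformal field equations (see \cite{FS}). The arguments that locate the zeros, and that treat the Weyl and Cotton tensors, are tensor forms of those in \cite{GoPrague,Go}. Umbilicity of a conformal infinity is classical \cite{LeB}. So is the inversion of normal coordinates \cite{LP}, which was applied to Ricci-flat ends by K\"uhnel and Rademacher \cite{KR}; see also \cite{BGR}.

The step that we have not found elsewhere concerns the Bach tensor, the one place where the proof in \cite{Go} calls on $W$. At an isolated zero the derivative $\nd_eA_{cab}$ of the Cotton tensor turns out to be skew in $e,c$. The divergence of $A$ there is therefore, up to sign, the derivative of a trace of $A$, and so it is zero. No differential identity or conformal transformation law for the Bach tensor is needed.

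Section \ref{versus} is not used for Theorem \ref{main}. It applies the same identities to Theorems 1.3 and 1.4 of \cite{Go}, which we state next. The notation is recalled in Section \ref{tractor}. Objects intrinsic to $\Sigma$ carry a superscript $\Sigma$ and are extended by zero in normal directions.

\begin{theorem}[Gover]\label{along}
Let $(M,g,s)$ be a directed AE structure with $S<0$. Along $\Sigma$ we have $\Omega(u,v)=\Omega^\Sigma(u,v)$ for $u,v$ tangent to $\Sigma$. If $d\neq4$ then $\Omega=\Omega^\Sigma$ there, and if $d\geq5$ then $(d-5)W|_\Sigma=(d-4)W^\Sigma$.
\end{theorem}

\begin{theorem}[Gover]\label{off}
On a directed AE manifold, $W=0$ if $d=4$, and $I^A\slashed{D}_AW=0$ if $d\neq4$.
\end{theorem}

In general dimension, \cite{Go} proves both formulae for $W$ through the Fefferman-Graham ambient metric. Here the first comes from one normal derivative, and the second from the Bochner formula for Einstein metrics. A relation between $W$ and $W^\Sigma$ for arbitrary hypersurfaces was obtained, by a longer tractor computation, in \cite{BGW}.

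\section{Almost Einstein structures and the Ricci identity}\label{ricci}

We use abstract indices, with $[\nd_a,\nd_b]v_c=R_{abcd}v^d$. The Weyl, Cotton and Bach tensors $C$, $A$ and $B$ are defined by
\begin{gather}
R_{abcd}=C_{abcd}+g_{ac}P_{bd}-g_{bc}P_{ad}+g_{bd}P_{ac}-g_{ad}P_{bc},\label{split}\\
A_{cab}=\nd_aP_{bc}-\nd_bP_{ac},\qquad B_{ab}=\nd^cA_{acb}+P^{dc}C_{dacb}.\label{AB}
\end{gather}
Both $C$ and $A$ are trace-free; for $A$ this is the contracted Bianchi identity. From now on $(M,g,s)$ is a directed AE structure.

\begin{proposition}\label{key}
On $M$ we have
\begin{equation}\label{two}
\nd_a\rho=P_{ab}n^b,\qquad C_{abcd}n^d+sA_{cab}=0 .
\end{equation}
The fields $s$, $n$ and $\rho$ have no common zero, $S$ is constant, and $\Ric^{\g}=(d-1)S\g$ on $M\setminus\Sigma$.
\end{proposition}

\noindent{\bf Proof:}
Substitute \eqref{AE} and \eqref{split} into $[\nd_a,\nd_b]n_c=R_{abcd}n^d$. The terms $n_aP_{bc}-n_bP_{ac}$ cancel, leaving
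$$
C_{abcd}n^d+sA_{cab}+\theta_ag_{bc}-\theta_bg_{ac}=0,\qquad \theta_a:=\nd_a\rho-P_{ab}n^b .
$$
The trace over $b,c$ is $(d-1)\theta_a=0$. This gives both equations in \eqref{two}.

By $\nd s=n$, \eqref{AE} and \eqref{two}, the triple $(s,n,\rho)$ solves a homogeneous linear ODE along any curve. Since $M$ is connected and $s\not\equiv0$, it vanishes nowhere. The same equations give
$$
\nd_aS=-2\rho n_a-2sP_{ab}n^b+2(sP_{ab}+\rho g_{ab})n^b=0 .
$$
Finally, the standard formula for a conformal change of metric \cite[1.159]{Besse} reads
$$
P^{\g}=P+s^{-1}\nd\nd s-\tfrac12s^{-2}|n|^2g .
$$
By \eqref{AE} this equals $\frac12S\g$, and so $\Ric^{\g}=(d-1)S\g$. \quad$\Box$

\section{The scale singularity set}\label{class}

At a point $p\in\Sigma$, the definition of $S$ and equation \eqref{AE} become
\begin{equation}\label{zero}
|n|^2=-S,\qquad \nd_an_b=-\rho g_{ab}.
\end{equation}

\begin{proposition}\label{shape}
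If $S>0$ then $\Sigma$ is empty. If $S=0$ then each $p\in\Sigma$ is an isolated zero of $s$, with $n(p)=0$ and $\rho(p)\neq0$. If $S<0$ then $\Sigma$ is empty or a totally umbilic hypersurface. In every case $M\setminus\Sigma$ is open and dense.
\end{proposition}

\noindent{\bf Proof:}
If $S>0$ then \eqref{zero} is impossible. If $S=0$ then $n(p)=0$, so $\rho(p)\neq0$ by Proposition \ref{key}. Thus $p$ is a critical point with definite Hessian, and hence an isolated zero. If $S<0$ then $0$ is a regular value of $s$. The second fundamental form of $\Sigma$ is the restriction of $|n|^{-1}\nd_an_b$, and by \eqref{zero} this is a multiple of the metric. In each case the closed set $\Sigma$ has empty interior. \quad$\Box$

\medskip

Contracting the second equation of \eqref{two} with $n^c$ gives $sn^cA_{cab}=0$. So, by density,
\begin{equation}\label{nA}
n^cA_{cab}=0\quad\text{on }M .
\end{equation}

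\begin{proposition}\label{point}
Suppose that $S=0$ and $p\in\Sigma$. Then $C$, $A$ and $B$ vanish at $p$, and $\g$ is ALE near $p$.
\end{proposition}

\noindent{\bf Proof:}
Multiplying $s$ by a non-zero constant only dilates $\g$, so we may assume $\rho(p)=-2$. Then at $p$ we have $s=0$, $n=0$ and $\nd_an_b=2g_{ab}$.

Differentiating $C_{abcd}n^d+sA_{cab}=0$ at $p$ gives $C(p)=0$. Differentiating \eqref{nA} at $p$ gives $A(p)=0$. Differentiating \eqref{nA} twice now gives
$$
\nd_eA_{cab}+\nd_cA_{eab}=0\quad\text{at }p .
$$
Since $A$ is trace-free, it follows that at $p$
$$
B_{ab}=\nd^cA_{acb}=-\nd_aA^c{}_{cb}=0 .
$$

For the last claim take geodesic normal coordinates $x$ at $p$, and let $r=|x|$. Write $O(r^k)$ for a function whose $x$-derivatives of each order $m\geq0$ are bounded near $p$ by a multiple of $r^{k-m}$. By \eqref{two} we have $\nd\rho(p)=0$, so the derivative of \eqref{AE} shows that $\nd\nd\nd s(p)=0$. Taylor's theorem gives
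$$
s=r^2+O(r^4),\qquad g_{ij}=\delta_{ij}+O(r^2).
$$
Put $y=x/r^2$. Then $\partial x/\partial y=r^2Q$, where $Q_{ij}=\delta_{ij}-2x_ix_j/r^2$ is an orthogonal matrix with entries $O(r^0)$. In the coordinates $y$ the components of $\g$ are therefore
$$
r^4s^{-2}\,Q_{ki}\,g_{kl}\,Q_{lj}=\delta_{ij}+O(r^2).
$$
Each operator $\partial/\partial y_i=r^2Q_{ki}\,\partial/\partial x_k$ takes $O(r^m)$ to $O(r^{m+1})$. As $r=|y|^{-1}$, this proves \eqref{ALE}. \quad$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{main}:}
After Propositions \ref{key}, \ref{shape} and \ref{point}, only the last assertion remains. Let $M$ be closed and $S=-1$. Since $0$ is a regular value of $s$, the set $M\setminus M^\mp=\{\pm s\geq0\}$ is a compact manifold with boundary $\Sigma$ and defining function $\pm s$. It has finitely many components, and $\Ric^{\g}=-(d-1)\g$ on its interior. \quad$\Box$

\section{Curvature of $\Sigma$ versus curvature of $M$}\label{versus}

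We turn to Theorems \ref{along} and \ref{off}. These are statements about tractors, so we first recall the definitions.

\subsection{Tractor notation}\label{tractor}
The following facts hold on any conformal manifold \cite{BEG,GP}. Given a metric in the conformal class, a standard tractor is written uniquely as $\sigma Y_A+\mu_aZ_A{}^a+\tau X_A$, and its squared length is $2\sigma\tau+|\mu|^2$. The tractor connection is given by
\begin{equation}\label{conn}
\nd_aX=Z_a,\qquad \nd_aZ_b=-P_{ab}X-g_{ab}Y,\qquad \nd_aY=P_{ab}Z^b .
\end{equation}
Its curvature $\Omega$, and the tractor $W$ of conformal weight $-2$, are the conformal invariants
\begin{equation}\label{OW}
\begin{split}
\Omega_{abCE}={}&Z_C{}^cZ_E{}^eC_{abce}-2X_{[C}Z_{E]}{}^eA_{eab},\\
W_{ABCE}={}&(d-4)\big(Z_A{}^aZ_B{}^b\Omega_{abCE}-2X_{[A}Z_{B]}{}^bZ_C{}^cZ_E{}^eA_{bce}\big)\\
&+4X_{[A}Z_{B]}{}^bX_{[C}Z_{E]}{}^eB_{eb}.
\end{split}
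\end{equation}
On tractors of weight $w$ there is the conformally invariant operator
$$
\mathbb{D}_A=(d+2w-2)(wY_A+Z_A{}^a\nd_a)+X_A(\Delta-wJ).
$$
With $s$ given weight $1$, we put $I_A=\frac1d\mathbb{D}_As=sY_A+n_aZ_A{}^a+\rho X_A$.

A skew endomorphism $\alpha$ acts on tensors, or on tractors, by
$$
(\alpha\hash T)_{a_1\cdots a_k}=-\sum_i\alpha^e{}_{a_i}T_{a_1\cdots e\cdots a_k}.
$$
For $F=\sum\alpha\otimes\beta$, with $\alpha,\beta$ skew, set $F\hash\hash T=\sum\alpha\hash(\beta\hash T)$. For $d\neq4$ the operator in Theorem \ref{off} is
$$
\slashed{D}_A=\mathbb{D}_A-\tfrac1{2(d-4)}X_AW\hash\hash .
$$

The tractor bundle of a hypersurface is canonically the orthogonal complement of its normal tractor $N$ \cite{BrG}. In a metric for which the hypersurface is minimal, with unit normal $\nu$, one has $N=\nu^aZ_a$, and the intrinsic $X,Y,Z_i$ agree with those of $M$. Here and below $i,j,k,l$ are tangential indices. When $d=3$ the intrinsic connection is defined, as in \cite{Go}, by orthogonal projection onto $N^\perp$.

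\subsection{Curvature along $\Sigma$}
We need one more identity, which also appears in \cite{Go}.

\begin{lemma}\label{bach}
On $M$ we have $sB_{ab}+(d-4)A_{abc}n^c=0$ and $n^aB_{ab}=0=B_{ab}n^b$.
\end{lemma}

\noindent{\bf Proof:}
Put $F_{ab}=A_{abc}n^c$. Then $F_{ab}n^b=0$, and $F$ is symmetric by \eqref{nA} and $A_{[abc]}=0$. Apply $\nd^a$ to the second equation of \eqref{two}, using \eqref{AE} and the Bianchi identity $\nd^aC_{abcd}=(d-3)A_{bcd}$. The result is $(d-3)F_{bc}-F_{cb}+sB_{cb}=0$. This is the first claim, and the others follow by density. \quad$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{along}:}
Normalise $S=-1$. Replacing $(g,s)$ by $(e^{2\omega}g,e^\omega s)$ leaves $\g$ unchanged, so by the formula for $P^{\g}$ and density it preserves both the AE condition and $S$. Along $\Sigma$ the Hessian of the new function in the new metric is $e^\omega(n^c\nd_c\omega-\rho)g_{ab}$. Choosing $\omega=s\rho$, as in \cite{Go}, we may assume that
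$$
|n|=1,\qquad \rho=0,\qquad \nd_an_b=0\qquad\text{along }\Sigma .
$$
In particular $\Sigma$ is totally geodesic.

If $d=3$ then $C=0$, so $A=0$ by \eqref{two} and density, and $\Omega=0$. Also $P_{ib}n^b=\nd_i\rho=0$, so $N$ is parallel along $\Sigma$ by \eqref{conn}. Hence $\Omega^\Sigma=0$ too.

Let $d\geq4$. Along $\Sigma$ we have $C_{abcd}n^d=0$ by \eqref{two}, so $C_{ijkl}$ is trace-free on $\Sigma$. The Gauss equation is $R^\Sigma_{ijkl}=R_{ijkl}$. Uniqueness of the decomposition \eqref{split} on $\Sigma$, followed by tangential differentiation, gives
$$
C=C^\Sigma,\qquad P_{ij}=P^\Sigma_{ij},\qquad A_{kij}=A^\Sigma_{kij}.
$$
With \eqref{nA} and \eqref{OW} this proves the first assertion. If $d\neq4$ then Lemma \ref{bach} gives $A_{abc}n^c=0$ on $\Sigma$ as well, so $A=A^\Sigma$ and $\Omega=\Omega^\Sigma$.

Let $d\geq5$ and put $G_{ab}=n^en^c\nd_eA_{abc}$. Take the normal derivative of the first identity in Lemma \ref{bach}, and split the divergence in \eqref{AB} into tangential and normal parts. Along $\Sigma$ these give, respectively,
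$$
B_{ij}+(d-4)G_{ij}=0,\qquad B_{ij}=B^\Sigma_{ij}-G_{ij}.
$$
Since $B$ has no normal components, eliminating $G$ yields $(d-5)B=(d-4)B^\Sigma$. The formula \eqref{OW} for $W^\Sigma$ has $d-5$ in place of $d-4$, so $(d-5)W=(d-4)W^\Sigma$ term by term. \quad$\Box$

\subsection{The equation for $W$}
The remaining theorem is a conformally invariant identity between smooth fields. By density it is enough to check it on $M\setminus\Sigma$, where we may compute in the Einstein metric.

\medskip

\noindent{\bf Proof of Theorem \ref{off}:}
Changing the sign of $s$ if necessary, we may assume $g=\g$ and $s=1$. Then $n=0$, $\rho=-\frac12S$ and $P=\frac12Sg$. The tensors $A$ and $B$ vanish, as do the divergences of $R$ and $C$. Write $\widetilde T=Z_A{}^aZ_B{}^bZ_C{}^cZ_E{}^eT_{abce}$ for a $4$-tensor $T$. Then $W=(d-4)\widetilde C$, which settles the case $d=4$.

Let $d\neq4$. By \eqref{conn}, $\nd_aZ_b=-g_{ab}(Y+\frac12SX)$ and $\Delta Z_b=SZ_b$. In the Leibniz expansion of $\Delta\widetilde C$ every cross term contains a trace or a divergence of $C$, so $\Delta\widetilde C=\widetilde{\Delta C}+4S\widetilde C$. On weight $-2$ we have $I^A\mathbb{D}_A=\Delta+2(d-3)S$. Hence
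$$
I^A\slashed{D}_AW=(d-4)\widetilde T,\qquad T:=\Delta C+2(d-1)SC-\tfrac12C\hash\hash C .
$$

That $T=0$ is the classical Bochner formula for an Einstein metric, which we verify in this notation. Write $R=\sum\alpha\otimes\beta$. As $R$ is divergence-free, the second Bianchi identity gives
\begin{align*}
\Delta R_{abcd}&=-[\nd^e,\nd_a]R_{ebcd}-[\nd^e,\nd_b]R_{aecd}\\
&=-\sum\big(\alpha^e{}_a(\beta\hash R)_{ebcd}+\alpha^e{}_b(\beta\hash R)_{aecd}\big).
\end{align*}
Adding the same equation with the pairs $ab$ and $cd$ exchanged gives $2\Delta R=R\hash\hash R$. Now $R=C+SK$, where $K_{abcd}=g_{ac}g_{bd}-g_{ad}g_{bc}$ is parallel and is annihilated by skew endomorphisms. So
$$
2\Delta C=C\hash\hash C+SK\hash\hash C .
$$
In $K\hash\hash C$, each of the four slots contributes $(1-d)C$ when both factors act on it. Since $C$ is trace-free, each ordered pair of distinct slots contributes minus the corresponding transpose of $C$. The six transposes sum to zero: two equal $-C$, and the other four add up to $2C$ by the first Bianchi identity. Thus $K\hash\hash C=-4(d-1)C$, and $T=0$. \quad$\Box$

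\end{document}
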